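\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Optimal Agreement Bound under\\ Delta-Epsilon-Common Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

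\begin{document}
\maketitle

\begin{abstract}
Pawlowitsch, Schrott and Toneian \cite{PST} showed that if two individuals' posteriors of a random variable $X$, $|X|\le1$, are $(\delta,\epsilon)$-common knowledge on an event, then their mean squared disagreement on that event is at most $64\delta+4\sqrt\epsilon$. We replace this bound by an explicit function $\Phi(\delta,\epsilon)\le 8\delta+2\sqrt\epsilon$, which is valid for random vectors of any dimension. In every dimension $d\ge2$, it is the exact worst case for all $\delta$ and $\epsilon$. For real random variables, we find all parameters at which it is the exact worst case. At the others, we show that it exceeds the worst case by an amount exponentially small in $\epsilon^{-1/2}$, and we identify the exponential rate.
\end{abstract}

\section{Introduction}

By Aumann's \cite{Au76} Agreement Theorem, individuals with a common prior cannot hold different posteriors that are common knowledge. Nielsen \cite{Ni84} extends this to random variables on general probability spaces. Monderer and Samet \cite{MoSa89} bound the disagreement about an event under common $p$-belief, and Neeman \cite{Ne96} finds the optimal bound in that setting. Recently, Pawlowitsch, Schrott and Toneian \cite{PST} introduced \emph{$(\delta,\epsilon)$-common knowledge of a random variable} on an event $B$. Their main result \cite[Theorem 4.21]{PST} concerns a real random variable $X$, normalized here by $|X|\le1$. If the posteriors of $X$ computed under $\P_B=\P(\cdot|B)$ are $(\delta,\epsilon)$-common knowledge on $B$, then
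\begin{equation}\label{eq:old}
\E_{\P_B}\big[(\E[X|\G_1]-\E[X|\G_2])^2\big]\le 64\delta+4\sqrt\epsilon .
\end{equation}

This article asks how large the left-hand side can actually be. For $\delta<1/2$, the answer is governed by the function
\[
\Phi(\delta,\epsilon)=8\delta+(1-2\delta)\,h\Big(\frac{\epsilon}{1-2\delta}\Big),
\]
where $h$ is the inverse of $x\mapsto \frac x2(1-\sqrt{1-x})$, continued by $h=1$ on $[\frac12,\infty)$. We prove the following.

\begin{itemize}
\item[(1)] The right-hand side of \eqref{eq:old} can be replaced by $\Phi(\delta,\epsilon)$, also when $X$ takes values in $\R^d$. For $d\ge2$, this bound is optimal for all $\delta$ and $\epsilon$ (Theorem \ref{theo:main}).

\item[(2)] The same holds if the hypothesis is placed on the \emph{true} posteriors $\E[X|\G_i]$, rather than on those computed under $\P_B$ (also Theorem \ref{theo:main}).

\item[(3)] For real $X$, the optimal constants in \eqref{eq:old} are $8$ and $2$ (Corollary \ref{cor:linear}). More precisely, write $\epsilon/(1-2\delta)=4(N-1)/N^3$ with real $N\ge2$. Under the hypothesis of \eqref{eq:old}, $\Phi(\delta,\epsilon)$ is optimal if and only if $N$ is an integer. It never exceeds the optimal bound by more than $2^{1-N}/N$, and the rate $2^{-N}$ is exact. For the parameters that are not of this form, $\Phi$ is optimal (Theorem \ref{theo:real}).

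\item[(4)] The function $h$ gives the optimal form of the agreement theorems of \cite{PST} for $\epsilon$-common information and for dialogues (Theorem \ref{theo:global} and Corollary \ref{cor:dialogue}).
\end{itemize}

For real $X$ and non-integer $N$, we do not determine the optimal bound beyond the estimates in (3). They do imply that it cannot be described by finitely many algebraic formulas (Remark \ref{rem:noformula}).

Our arguments draw on ideas from the theory of coherent distributions, in particular on the work of Kravchenko \cite{Kr24}. Section \ref{sec:comparison} explains the relationship.

\section{Preliminaries: two kinds of posteriors}

\subsection{The basic setup}

A \emph{model} consists of a probability space $(\Omega,\F,\P)$, two sub-$\sigma$-algebras $\G_1,\G_2$, an event $B$ with $\P(B)>0$, and a random variable $X$ with values in the Euclidean unit ball of $\R^d$. We write $\E_B$ and $\Var_B$ for expectations and variances under $\P_B$. For a random vector $U$, we set $\Var(U|\G):=\E[\,|U-\E[U|\G]|^2\,|\,\G]$. Whenever $i\in\{1,2\}$ denotes one individual, $j$ denotes the other.

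\begin{definition}[Pawlowitsch, Schrott, Toneian]
A bounded random variable $U$ is \emph{$(\delta,\epsilon)$-common knowledge on $B$} if, for $i\in\{1,2\}$,
\begin{itemize}
\item there is $G\in\G_i$ with $\P(B\triangle G)\le\delta\P(B)$, and
\item $\E_B[\Var_B(U|\G_i)]\le\epsilon$.
\end{itemize}
A square-integrable $U$ is \emph{$\epsilon$-common information} if $\E[\Var(U|\G_i)]\le\epsilon$ for $i\in\{1,2\}$.
\end{definition}

The \emph{true posteriors}, the \emph{conditioned posteriors} and the \emph{disagreement} of a model are
\[
Y_i:=\E[X|\G_i],\qquad Z_i:=\E_B[X|\G_i],\qquad \Dis:=\E_B|Y_1-Y_2|^2 .
\]
We consider two hypotheses, the first of which is that of \eqref{eq:old}:
\begin{itemize}
\item[(Z)] $Z_1$ and $Z_2$ are $(\delta,\epsilon)$-common knowledge on $B$.
\item[(Y)] $Y_1$ and $Y_2$ are $(\delta,\epsilon)$-common knowledge on $B$.
\end{itemize}

\begin{definition}
We denote by $F_d(\delta,\epsilon)$ the supremum of $\Dis$ over all models in dimension $d$ that satisfy (Z), and by $\widetilde F_d(\delta,\epsilon)$ the supremum over those that satisfy (Y).
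\end{definition}

The parameter $\delta$ enters our upper bounds only through the next lemma.

\begin{lemma}\label{lemma:t}
Assume (Z) or (Y), and let $t_i:=\P(B^\complement|\G_i)$. Then $\E_B[t_i]\le\delta$, and
\[
Y_i=(1-t_i)Z_i+t_iW_i
\]
for some $\G_i$-measurable $W_i$ with $|W_i|\le1$.
\end{lemma}

\begin{proof}
For every $G\in\G_i$,
\[
\P(B\triangle G)=\E[t_i\ind G+(1-t_i)\ind{G^\complement}]\ge\E[t_i(1-t_i)]=\P(B)\,\E_B[t_i].
\]
By Bayes' formula, $\E[X\ind B|\G_i]=(1-t_i)Z_i$. We take $W_i:=\E[X\ind{B^\complement}|\G_i]/t_i$ where $t_i>0$, and $W_i:=0$ elsewhere.
\end{proof}

\begin{remark}\label{rem:unit}
In proving upper bounds on $\Dis$, we may and do assume $|X|=1$. Indeed, write $X=|X|e$ with a random unit vector $e$. Using independent randomness, replace $X$ by $\pm e$ with probabilities $(1\pm|X|)/2$. This changes neither $Y_i$ nor $Z_i$.
\end{remark}

\boldmath
\subsection{The function $\Phi$}
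\unboldmath

\begin{definition}
Define $h:[0,\infty)\to[0,1]$ by
\[
h\big(\tfrac12a^2(2-a)\big):=a(2-a)\quad\text{for }a\in[0,1],\qquad h(\epsilon):=1\quad\text{for }\epsilon\ge\tfrac12 .
\]
Set $\Phi(\delta,\epsilon):=8\delta+(1-2\delta)h(\epsilon/(1-2\delta))$ for $\delta<\frac12$, and $\Phi(\delta,\epsilon):=4$ for $\delta\ge\frac12$.
\end{definition}

For $\epsilon=\frac12a^2(2-a)$, we have $h(\epsilon)=2\sqrt{\epsilon(1-a/2)}$. Hence $h(\epsilon)\le2\sqrt\epsilon$ for all $\epsilon$, and $h(\epsilon)=2\sqrt\epsilon-\epsilon/2+O(\epsilon^{3/2})$ as $\epsilon\to0$.

With $a\in(0,1]$ we associate the non-negative constants
\[
\mu:=\frac a{4-3a},\qquad b:=2(1-a)\mu,\qquad\lambda:=\frac b{a^2},\qquad\gamma:=(2-a)\mu,\qquad C:=(2-a)^2\mu .
\]
We will use the following elementary relations without further comment:
\begin{gather*}
1-\mu=2a\lambda=2b/a,\qquad \gamma=b+a\mu=a-b,\qquad C=2b+a^2\mu=a^2(\mu+2\lambda),\\
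\mu\le1,\qquad b\le\tfrac14,\qquad C\le a .
\end{gather*}
At $\epsilon=\frac12a^2(2-a)$, differentiation gives $h'(\epsilon)=(1-\mu)/a=2\lambda$. This slope decreases in $a$ and vanishes at $a=1$, so $h$ is concave. At the same point, $C+2\lambda\epsilon=(2-a)(\gamma+b)=h(\epsilon)$. Thus the lines $C+2\lambda\epsilon$ are the tangents of $h$, and for $\delta<\frac12$,
\begin{equation}\label{eq:tangent}
\Phi(\delta,\epsilon)=\inf_{a\in(0,1]}L_a,\qquad\text{where }L_a:=C+2\lambda\epsilon+2(4-C)\delta .
\end{equation}

\boldmath
\section{$(\delta,\epsilon)$-common knowledge and the optimal agreement bound}
\unboldmath

This section proves our main result.

\begin{theorem}\label{theo:main}
Let $d\ge1$ and $\delta,\epsilon\ge0$. Every model that satisfies (Z) or (Y) has
\[
\E_B\big|\E[X|\G_1]-\E[X|\G_2]\big|^2\le\Phi(\delta,\epsilon).
\]
If $d\ge2$, then $F_d(\delta,\epsilon)=\widetilde F_d(\delta,\epsilon)=\Phi(\delta,\epsilon)$.
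\end{theorem}

Since always $\Dis\le4$, the upper bound follows from \eqref{eq:tangent} once we show $\Dis\le L_a$ for every $a\in(0,1]$. The proof of \eqref{eq:old} in \cite{PST} estimates $Y_i-Z_i$ by an inequality of Rogge \cite{Ro74} and estimates $Z_1-Z_2$ separately. To avoid any loss, we treat the two errors together.

\subsection{Two identities}

Fix $a\in(0,1]$, and recall that $|X|=1$.

\begin{lemma}\label{lemma:identities}
For $i\in\{1,2\}$, let $U_i$ be bounded and $\G_i$-measurable. Set $V:=U_1+U_2-aX$ and
\[
\varphi_i:=\big\langle(1-\mu)(U_j-U_i)-2a\mu U_i,\;X-U_i\big\rangle-b(1-|U_i|^2).
\]
Then
\begin{equation}\label{eq:id1}
C+\varphi_1+\varphi_2=|U_1-U_2|^2+\mu|V|^2
\end{equation}
and
\begin{equation}\label{eq:id2}
\begin{split}
\E_B[\varphi_i|\G_i]={}&\lambda\Var_B(U_j|\G_i)-\lambda\Var_B(V|\G_i)\\
&+\E_B\big[\langle U_i-Z_i,\;(1+\mu)U_i+bZ_i-(1-\mu)U_j\rangle\,\big|\,\G_i\big].
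\end{split}
\end{equation}
\end{lemma}

\begin{proof}
As $2a\mu+b=2\mu$, we have
\[
\varphi_1+\varphi_2=(1-\mu)|U_1-U_2|^2-2a\mu\langle U_1+U_2,X\rangle+2\mu(|U_1|^2+|U_2|^2)-2b .
\]
The parallelogram law and $C=2b+a^2\mu$ give \eqref{eq:id1}. Next, $\Var_B(X|\G_i)=1-|Z_i|^2$, so
\[
\lambda\Var_B(U_j|\G_i)-\lambda\Var_B(V|\G_i)=(1-\mu)\E_B[\langle U_j,X-Z_i\rangle|\G_i]-b(1-|Z_i|^2).
\]
Now \eqref{eq:id2} follows by inserting $X-U_i=(X-Z_i)-(U_i-Z_i)$ and $|U_i|^2=|Z_i|^2+\langle U_i-Z_i,U_i+Z_i\rangle$ into the definition of $\varphi_i$.
\end{proof}

For $U_i=Z_i$, the last term of \eqref{eq:id2} vanishes, and taking expectations yields
\begin{equation}\label{eq:global}
\E_B|Z_1-Z_2|^2=C-\mu\E_B|V|^2+\lambda\sum_{i=1}^2\E_B\big[\Var_B(Z_j|\G_i)-\Var_B(V|\G_i)\big].
\end{equation}
The assumption $|X|=1$ was used only to replace $|X|^2$ by $1$ in terms with constant coefficients. Therefore \eqref{eq:global} holds whenever $\E_B|X|^2=1$.

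\subsection{Agreement when the conditioned posteriors are nearly known}

\begin{prop}\label{prop:Z}
Under (Z), $\Dis\le L_a$ for every $a\in(0,1]$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lemma:identities} with $U_i=Z_i$, and write
\[
D:=Z_1-Z_2,\qquad R_i:=X-Z_i,\qquad u_i:=1-|Z_i|^2,\qquad m_i:=|R_i|^2-u_i=-2\langle Z_i,R_i\rangle .
\]
Then $\E_B[m_i|\G_i]=0$ and
\begin{equation}\label{eq:phisum}
\varphi_1+\varphi_2=(1-\mu)|D|^2+\sum_{i}\big(\gamma m_i-b|R_i|^2\big).
\end{equation}
Let $V_i:=\E_B[V|\G_i]$ and $A_i:=\{|V_i|^2\ge(2-a)^2u_i\}\in\G_i$. For $\tau_1,\tau_2\in[0,1]$, define
\[
S(\tau_1,\tau_2):=C+\sum_i\Big(\varphi_i+\lambda|V-V_i|^2+\big((1-\tau_i)b\ind{A_i}-\tau_i\gamma\big)m_i+(4-C)\tau_i\Big).
\]
In $S(t_1,t_2)$, the coefficient of $m_i$ is $\G_i$-measurable. Hence \eqref{eq:id2} and Lemma \ref{lemma:t} give $\E_B[S(t_1,t_2)]\le L_a$, and it suffices to prove the pointwise inequality
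\[
\big|(1-\tau_1)Z_1+\tau_1W_1-(1-\tau_2)Z_2-\tau_2W_2\big|^2\le S(\tau_1,\tau_2).
\]
The left-hand side is convex in $(\tau_1,\tau_2)$ and the right-hand side is affine, so only the corners of $[0,1]^2$ need to be checked. We have $|W_1-Z_2|^2\le4-2u_2$. By symmetry, it is thus enough to show
\[
S(0,0)\ge|D|^2,\qquad S(1,1)\ge4,\qquad S(1,0)\ge4-2u_2 .
\]

\emph{The corner $(0,0)$.} By \eqref{eq:id1},
\[
S(0,0)-|D|^2=\sum_i\Big(\frac\mu2|V|^2+\lambda|V-V_i|^2+b\ind{A_i}m_i\Big).
\]
Each summand is non-negative, because $m_i\ge-u_i$ and, minimizing over the value of $V$,
\[
\frac\mu2|V|^2+\lambda|V-V_i|^2\ge\frac{\lambda\mu}{\mu+2\lambda}|V_i|^2=\frac b{(2-a)^2}|V_i|^2\ge b\ind{A_i}u_i .
\]

\emph{The corner $(1,1)$.} By \eqref{eq:phisum} and $|R_i|\le2$, we get $S(1,1)\ge8-C-8b\ge4$.

\emph{The corner $(1,0)$.} By \eqref{eq:phisum}, it suffices to show
\begin{equation}\label{eq:corner}
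b|R_1|^2\le(1-\mu)|D|^2+\lambda|V-V_2|^2+(a\mu+b\ind{A_2})|R_2|^2+(2-\gamma-b\ind{A_2})u_2 .
\end{equation}
All terms on the right are non-negative. As $b=0$ for $a=1$, we may assume $a<1$. We will use the inequality $|x+y|^2\le|x|^2/q+|y|^2/(1-q)$ for $q\in(0,1)$.

Since $R_1=R_2-D$, the choice $q=a/2$ and the bound $2b\le C$ give
\[
b|R_1|^2\le\frac{2b}a|D|^2+\frac{2b}{2-a}|R_2|^2\le(1-\mu)|D|^2+\gamma|R_2|^2 .
\]
This proves \eqref{eq:corner} on $A_2$.

To treat the complement of $A_2$, we combine \eqref{eq:id1} and \eqref{eq:phisum} and divide by $\mu$, which yields
\[
|V|^2+|D|^2+(2-a)u_2=(2-a)(2-a-u_1)+a|R_1|^2+a|R_2|^2 .
\]
From $u_1\le1$ and $|R_1|^2\le4-2u_1$, we get $2-a-u_1\ge(1-a)(2-u_1)\ge\frac{1-a}2|R_1|^2$. Moreover, $|R_2|^2\ge\frac12|R_1|^2-|D|^2$. The right-hand side is therefore at least $(1+\frac{a^2}2)|R_1|^2-a|D|^2$, and so
\begin{equation}\label{eq:R1}
|R_1|^2\le|V|^2+2|D|^2+(2-a)u_2 .
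\end{equation}
Outside $A_2$, the choice $q=a^2$ gives
\[
b|V|^2\le\lambda|V-V_2|^2+\frac{2\mu}{1+a}|V_2|^2\le\lambda|V-V_2|^2+\frac{2C}{1+a}u_2\le\lambda|V-V_2|^2+u_2 .
\]
Together with \eqref{eq:R1}, this shows
\[
b|R_1|^2\le2b|D|^2+\lambda|V-V_2|^2+\big(1+(2-a)b\big)u_2 .
\]
As $2b\le1-\mu$ and $(2-a)b+\gamma=a+(1-a)b\le1$, inequality \eqref{eq:corner} follows.
\end{proof}

\subsection{Agreement when the true posteriors are nearly known}

\begin{prop}\label{prop:Y}
Under (Y), $\Dis\le L_a$ for every $a\in(0,1]$.
\end{prop}

\begin{proof}
We now apply Lemma \ref{lemma:identities} with $U_i=Y_i$. Let $\Delta_i:=Y_i-Z_i$ and $\theta:=a^2\mu/4$, so that $C=2b+4\theta$. Expanding $\mu|V-\frac a2(\Delta_1+\Delta_2)|^2\ge0$ and using that $\Delta_i$ is $\G_i$-measurable, we find
\[
-\mu\E_B|V|^2\le\sum_i\E_B\big\langle\Delta_i,\;\theta(\Delta_1+\Delta_2)-a\mu(Y_1+Y_2-aZ_i)\big\rangle .
\]
We combine this with \eqref{eq:id1} and \eqref{eq:id2}, drop the terms $-\lambda\Var_B(V|\G_i)$, and collect coefficients. The result is $\Dis\le C+2\lambda\epsilon+\E_B[\Xi_1+\Xi_2]$, where
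\[
\Xi_i:=\Big\langle\Delta_i,\;\big(1+\tfrac C4\big)Y_i-\big(1-\tfrac C4\big)Y_j-\theta Z_j+\big(\tfrac C2+\theta\big)Z_i\Big\rangle .
\]
By Lemma \ref{lemma:t}, $\Delta_i=t_i(W_i-Z_i)$. With $\rho:=|W_i-Z_i|\le2$, we have $\langle W_i-Z_i,Z_i\rangle=\langle W_i-Z_i,W_i\rangle-\rho^2\le\rho-\rho^2$. Hence
\[
\Xi_i\le t_i\Big((2+\theta)\rho+\big(\tfrac C2+\theta\big)(\rho-\rho^2)\Big).
\]
The bracket is concave in $\rho$. Its derivative at $\rho=2$ is $2-\frac32C-2\theta$, which is non-negative as $C\le1$ and $\theta\le\frac14$. The bracket is thus at most its value at $\rho=2$, namely $4-C$. We conclude that $\E_B[\Xi_i]\le(4-C)\delta$.
\end{proof}

\subsection{Sharpness}

The following lemma reduces the construction of extremal models to the case $\delta=0$.

\begin{lemma}\label{lemma:mixture}
Suppose that a model in dimension $d$ with $B=\Omega$ has disagreement $\Dis_0$, and that its posteriors are $\epsilon_0$-common information. Then, for $\delta\in[0,\frac12]$, both $F_d$ and $\widetilde F_d$ are at least $8\delta+(1-2\delta)\Dis_0$ at the point $(\delta,(1-2\delta)\epsilon_0)$.
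\end{lemma}

\begin{proof}
Assume $\delta>0$, and call the given space $\Omega_0$. Add four states $\omega_1,\omega_2,\omega_1',\omega_2'$. Give $\Omega_0$ total weight $1-2\delta$, each $\omega_i$ weight $\delta$, and each $\omega_i'$ weight $\Lambda>0$, and normalize. For a unit vector $e$, put $X(\omega_i):=-e$ and $X(\omega_i'):=e$. Individual $i$ keeps the original information on $\Omega_0$ and has the additional cells $\{\omega_i,\omega_i'\}$, $\{\omega_j\}$ and $\{\omega_j'\}$. Let $B:=\Omega_0\cup\{\omega_1,\omega_2\}$.

The event $B\setminus\{\omega_i\}$ belongs to $\G_i$ and differs from $B$ by probability $\delta\P(B)$. Under $\P_B$, both individuals recognize $\omega_1$ and $\omega_2$, so all conditional variances vanish there. On $\Omega_0$, both $Y_i$ and $Z_i$ equal the original posterior. Hence (Z) and (Y) hold with $\epsilon=(1-2\delta)\epsilon_0$. Finally, $Y_j(\omega_i)=-e$, while $Y_i(\omega_i)\to e$ as $\Lambda\to\infty$. Thus $\Dis\to8\delta+(1-2\delta)\Dis_0$.
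\end{proof}

\begin{example}\label{ex:circle}
Identify $\R^2$ with $\mathbb C$. Given $a\in[0,1]$, choose $\alpha$ with $\cos^2\alpha=a/2$. Let $X$ be uniform on the unit circle, $\sigma$ an independent fair sign, and $B=\Omega$. Individual 1 observes $Xe^{\im\sigma\alpha}$, and individual 2 observes $Xe^{-\im\sigma\alpha}$. Each observation is independent of $\sigma$, so
\[
Z_1=\cos\alpha\;Xe^{\im\sigma\alpha},\qquad Z_2=\cos\alpha\;Xe^{-\im\sigma\alpha}=Z_1e^{-2\im\sigma\alpha}.
\]
Consequently,
\[
|Z_1-Z_2|^2=\sin^22\alpha=a(2-a),\qquad\Var(Z_j|\G_i)=\cos^2\alpha\,\sin^22\alpha=\tfrac12a^2(2-a).
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The upper bound follows from Propositions \ref{prop:Z} and \ref{prop:Y} and from \eqref{eq:tangent}. For $d\ge2$ and every $\epsilon_0\ge0$, Example \ref{ex:circle} provides a model as in Lemma \ref{lemma:mixture} with $\Dis_0=h(\epsilon_0)$; for $\epsilon_0\ge\frac12$, take $a=1$. This gives equality for $\delta\le\frac12$, and monotonicity in $\delta$ gives it for $\delta>\frac12$.
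\end{proof}

\section{Real random variables and ``almost'' optimality}

Example \ref{ex:circle} needs two dimensions. On the real line, an arithmetic condition appears. For real $N\ge2$, put
\[
\epsilon_N:=\frac{4(N-1)}{N^3},\qquad\text{so that}\qquad h(\epsilon_N)=\frac{4(N-1)}{N^2}.
\]
This is the parametrization of $h$ with $a=2/N$. As $N$ increases, $\epsilon_N$ decreases from $\frac12$ to $0$, and $N=2/\sqrt{\epsilon_N}+O(1)$.

\begin{theorem}\label{theo:real}
Let $\delta,\epsilon\ge0$.
\begin{itemize}
\item[(1)] If $\epsilon=0$, if $\delta+\epsilon\ge\frac12$, or if $\epsilon=(1-2\delta)\epsilon_N$ for an integer $N\ge2$, then
\[
F_1(\delta,\epsilon)=\widetilde F_1(\delta,\epsilon)=\Phi(\delta,\epsilon).
\]
\item[(2)] In all other cases, $\delta<\frac12$ and $\epsilon=(1-2\delta)\epsilon_N$ for a non-integer $N>2$, and
\begin{equation}\label{eq:gap}
\frac{\sin^2(\pi N)}{10^6N^9}\,2^{-N}\le\frac{\Phi(\delta,\epsilon)-F_1(\delta,\epsilon)}{1-2\delta}\le\frac2N\,2^{-N}.
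\end{equation}
The right-hand inequality also holds for $\widetilde F_1$.
\end{itemize}
\end{theorem}

Before giving the proof, we record the optimal constants in \eqref{eq:old}.

\begin{corollary}\label{cor:linear}
Let $X$ be any bounded random variable, and assume (Z) or (Y). Then
\[
\E_B\big|\E[X|\G_1]-\E[X|\G_2]\big|^2\le8\delta\|X\|_\infty^2+2\sqrt\epsilon\,\|X\|_\infty .
\]
Even for real $X$, neither constant can be lowered, however large the other is chosen.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:main} to $X/\|X\|_\infty$, and use $\Phi(\delta,\epsilon)\le8\delta+2\sqrt\epsilon$. By Theorem \ref{theo:real}(1), the worst case is $8\delta$ at $(\delta,0)$ for $\delta\le\frac12$, and $2\sqrt{\epsilon_N(1-1/N)}$ at $(0,\epsilon_N)$ for integers $N\ge2$.
\end{proof}

\subsection{Binomial models}

\begin{proof}[Proof of Theorem \ref{theo:real}(1) and of the right-hand inequality in \eqref{eq:gap}]
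Fix an integer $n\ge3$, let $N\in[n-1,n]$, and put $a=2/N$. Let $X$ be a fair sign and $K$ an independent random variable on $\{0,\dots,n-1\}$ whose probabilities $w_k$ are proportional to $\binom{N-1}k$. Thus
\[
kw_k=(N-k)w_{k-1}\qquad\text{for }1\le k\le n-1 .
\]
Take $B=\Omega$, and let the individuals observe $K_1:=K+\frac{1+X}2$ and $K_2:=K+\frac{1-X}2$, respectively. On $\{K_1=k\}$, we have $Z_1=(w_{k-1}-w_k)/(w_{k-1}+w_k)$, where $w_{-1}=w_n=0$. Arguing in the same way for $Z_2$, we find
\[
Z_1=a\min(K_1,N)-1,\qquad Z_2=1-a\min(K_2,N).
\]
Hence $V=Z_1+Z_2-aX$ satisfies $|V|=a\vartheta\ind{\{K=n-1\}}$, where $\vartheta:=n-N$. By symmetry, $\E[\Var(Z_j|\G_i)]$ has the same value $e(N)$ for both $i$, and $e(N)$ is continuous in $N$. From \eqref{eq:global},
\begin{equation}\label{eq:binomial}
\Dis\ge C+2\lambda e(N)-(\mu+2\lambda)\E[V^2]\ge h(e(N))-C\vartheta^2w_{n-1}.
\end{equation}

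If $N\in\{n-1,n\}$, then $\vartheta^2w_{n-1}=0$, and $K_1$ is binomial with parameters $N$ and $\frac12$. So $Z_2=aX-Z_1$ and $e(N)=a^2(1-\E[Z_1^2])=a^2(1-1/N)=\epsilon_N$. This gives a model with $\Dis\ge h(\epsilon_N)$ for every integer $N\ge2$. Part (1) now follows from Lemma \ref{lemma:mixture} and Theorem \ref{theo:main}. Here we use a constant $X$ for $\epsilon=0$, and $N=2$ together with monotonicity for $\delta+\epsilon\ge\frac12$.

If $n-1<N<n$, then $w_{k-1}/w_k\ge k/(n-k)$ for $1\le k\le n-1$, and $w_{n-2}/w_{n-1}=(n-1)/(1-\vartheta)$. Thus $w_k\ge\binom{n-1}kw_{n-1}/(1-\vartheta)$ for $k\le n-2$. Summing over $k$ gives $w_{n-1}\le(1-\vartheta)/(2^{n-1}-1)$. As $C\le a\le2/(n-1)$ and $\vartheta^2(1-\vartheta)\le4/27$, the error term in \eqref{eq:binomial} is at most
\[
\frac8{27(n-1)(2^{n-1}-1)}\le\frac2n\,2^{-n}.
\]
Now let $N_0\in(n-1,n)$. By the intermediate value theorem, $e(N)=\epsilon_{N_0}$ for some $N\in(n-1,n)$. The corresponding model has $\Dis\ge h(\epsilon_{N_0})-2^{1-N_0}/N_0$, and Lemma \ref{lemma:mixture} completes the argument.
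\end{proof}

\subsection{The gap between the integers}

It remains to prove the left-hand inequality in \eqref{eq:gap}. Throughout this subsection, $\delta<\frac12$, $\epsilon=(1-2\delta)\epsilon_N$ and $a=2/N$, so that $\Phi(\delta,\epsilon)=L_a$ and $\mu=1/(2N-3)$. We fix a model with $X\in\{-1,1\}$ that satisfies (Z), and define $\eta\ge0$ by
\begin{equation}\label{eq:eta}
\Phi(\delta,\epsilon)-\Dis=(1-2\delta)\mu\eta^2 .
\end{equation}
We use $V$, $\varphi_i$ and $u_i$ as in the proof of Proposition \ref{prop:Z}. The first step shows that a nearly extremal model nearly solves $Z_1+Z_2=aX$.

\begin{lemma}\label{lemma:stability}
There is a probability measure $\nu\ll\P_B$ such that $\E_\nu[V^2]\le\eta^2$ and
\[
\big|\E_\nu[H_1(X-Z_1)-H_2(X-Z_2)]\big|\le N\eta^2/4
\]
for all complex $\G_i$-measurable $H_i$ with $|H_i|\le1$.
\end{lemma}

\begin{proof}
We first claim that $\varphi_i+2u_i\ge2a\mu|X-Z_i|$. Changing all signs if necessary, we may assume $X=1$. As $Z_j\ge-1$,
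\begin{align*}
\varphi_i+2u_i&\ge(1-Z_i)\big((1+\mu-b)(1+Z_i)-2a\mu Z_i\big)\\
&=(1-Z_i)\big(2a\mu+(1-\mu)(1+Z_i)\big),
\end{align*}
which proves the claim.

Let $p_i:=1-t_i$. By \eqref{eq:id2}, $\E_B[p_i\varphi_i]\le\lambda\epsilon$. Hence
\begin{align*}
L_a&\ge\E_B[C+p_1\varphi_1+p_2\varphi_2+(4-C)(t_1+t_2)]\\
&=\E_B[p_1p_2(C+\varphi_1+\varphi_2)+p_1t_2(4+\varphi_1)+t_1p_2(4+\varphi_2)+t_1t_2(8-C)].
\end{align*}
On the other hand, Lemma \ref{lemma:t} and convexity give
\[
\Dis\le\E_B[p_1p_2(Z_1-Z_2)^2+p_1t_2(4-2u_1)+t_1p_2(4-2u_2)+4t_1t_2].
\]
Subtracting, and using \eqref{eq:id1} and the claim, we obtain
\[
(1-2\delta)\eta^2\ge\E_B[p_1p_2V^2]+\frac4N\sum_i\E_B\big[p_it_j|X-Z_i|\big].
\]
Let $\nu$ have density $p_1p_2/\E_B[p_1p_2]$ with respect to $\P_B$, and note that $\E_B[p_1p_2]\ge1-2\delta$. The first assertion follows at once. The second follows since $\E_B[p_iH_i(X-Z_i)]=0$, so that $\E_B[p_1p_2H_i(X-Z_i)]=-\E_B[p_it_jH_i(X-Z_i)]$.
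\end{proof}

If $\eta=0$, the calculation below shows that the moment generating function of $N(Z_1-Z_2)/2$ under $\nu$ is $\cosh^{N-1}$. This function is entire only if $N$ is an integer. The second step makes this obstruction quantitative.

\begin{lemma}\label{lemma:monodromy}
We have $288\,N^42^{N/2}\eta\ge|\sin(\pi N)|$.
\end{lemma}

\begin{proof}
Define
\[
T:=\tfrac N2(Z_1-Z_2),\qquad y:=\tfrac N2X(Z_1+Z_2)=1+\tfrac N2XV,\qquad v:=\tfrac N2\eta .
\]
Then $NZ_1=T+Xy$ and $-NZ_2=T-Xy$, so $|T|+|y|\le N$. Moreover, $\E_\nu[(y-1)^2]\le v^2$. The function $M(\zeta):=\E_\nu[e^{\zeta T}]$ is entire.

\emph{An approximate differential equation.} Fix $\zeta\in\mathbb C$, let $s:=\operatorname{Re}\zeta$, and put
\[
f(r):=e^{\zeta T}\big((N-r)\sinh(\zeta r)-T\cosh(\zeta r)\big).
\]
Direct substitution gives
\[
f(y)=\tfrac N2\big(e^{\zeta NZ_1}(X-Z_1)-e^{-\zeta NZ_2}(X-Z_2)\big),
\]
so $|\E_\nu[f(y)]|\le\frac12v^2e^{N|s|}$ by Lemma \ref{lemma:stability}. For $r$ between $1$ and $y$, we have $|T|+|N-r|\le2N$ and $|T|+|r|\le N+1$. The first of these gives $|f'(r)|\le(1+2N|\zeta|)e^{sT+|sr|}$. Distinguishing the cases $|y-1|\le1$ and $|y-1|>1$, we get
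\[
|f(y)-f(1)|\le(1+2N|\zeta|)\,e^{2|s|}\big(|y-1|e^{sT}+(y-1)^2e^{N|s|}\big).
\]
By the Cauchy--Schwarz inequality, $\E_\nu[|y-1|e^{sT}]\le v\sqrt{M(2s)}\le ve^{N|s|/2}\sqrt{M(s)}$. Evaluating $\E_\nu[f(1)]$ in terms of $M$, we arrive at
\begin{equation}\label{eq:ode}
\begin{split}
&\big|M'(\zeta)\cosh\zeta-(N-1)M(\zeta)\sinh\zeta\big|\\
&\qquad\le(2+2N|\zeta|)\,e^{2|s|}\Big(ve^{N|s|/2}\sqrt{M(s)}+v^2e^{N|s|}\Big).
\end{split}
\end{equation}

\emph{A loop around a zero of $\cosh$.} Let $\ell:=\frac12\log N$, and let $\Gamma$ be the boundary of the rectangle with vertices $\pm\ell$ and $\pm\ell+\im\pi$, traversed counterclockwise from $0$. It encloses exactly one zero of $\cosh$, and this zero is simple. We continue
\[
\Psi(\zeta):=M(\zeta)(\cosh\zeta)^{1-N}
\]
analytically along $\Gamma$. It starts at $1$ and ends at $e^{-2\pi\im(N-1)}$. Therefore
\begin{equation}\label{eq:loop}
I:=\int_\Gamma|\Psi'(\zeta)|\,|d\zeta|\ge2|\sin(\pi N)| .
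\end{equation}
On every branch, $|\Psi'|$ is the left-hand side of \eqref{eq:ode} divided by $|\cosh\zeta|^N$. Define $g\ge1$ by $g^2:=\max_{|s|\le\ell}M(s)(\cosh s)^{1-N}$. As $[-\ell,\ell]$ is part of $\Gamma$, we have $g^2\le1+I$.

On the horizontal sides of $\Gamma$, $|\cosh\zeta|=\cosh s$. On the vertical sides,
\[
|\cosh\zeta|\ge\sinh\ell=\tfrac12\big(1-\tfrac1N\big)e^\ell=\tfrac{N-1}{N+1}\cosh\ell .
\]
For $N\ge2$, we have $(1-\frac1N)^N\ge\frac14$ and $(\frac{N+1}{N-1})^N\le9$. Thus, everywhere on $\Gamma$,
\[
e^{N|s|}\le4\cdot2^N|\cosh\zeta|^N,\qquad M(s)\le9g^2|\cosh\zeta|^N,\qquad e^{2|s|}\le N .
\]
With $\beta:=2^{N/2+1}v=2^{N/2}N\eta$, inequality \eqref{eq:ode} now gives $|\Psi'|\le2N^2(\ell+4)(3g\beta+\beta^2)$ on $\Gamma$. The length of $\Gamma$ is at most $4(\ell+2)$, and $(\ell+2)(\ell+4)\le(\ell+3)^2\le9N$. Hence
\[
I\le72N^3(3g\beta+\beta^2).
\]

We have to show that $\kappa:=288N^3\beta$ is at least $|\sin(\pi N)|$, so we may assume $\kappa\le1$. Then $\beta\le1\le g$, and so $I\le\kappa g$. It follows that $g^2\le1+g$, whence $g\le2$ and $I\le2\kappa$. By \eqref{eq:loop}, this is the claim.
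\end{proof}

\begin{proof}[Proof of the left-hand inequality in \eqref{eq:gap}]
By \eqref{eq:eta}, Lemma \ref{lemma:monodromy} and $\mu\ge1/(2N)$,
\[
\frac{\Phi(\delta,\epsilon)-\Dis}{1-2\delta}\ge\frac{\sin^2(\pi N)}{2\cdot288^2\,N^9}\,2^{-N}.
\]
By Remark \ref{rem:unit}, this holds for every real model satisfying (Z). Finally, $2\cdot288^2<10^6$.
\end{proof}

\begin{remark}\label{rem:noformula}
By Theorem \ref{theo:real}, the set of $\epsilon\in(0,\frac12)$ with $F_1(0,\epsilon)=h(\epsilon)$ is countably infinite. The function $h$ is semialgebraic, and a semialgebraic subset of $\R$ is a finite union of points and intervals. Hence $F_1$ is not semialgebraic, in contrast to $F_d$ for $d\ge2$.
\end{remark}

\subsection{Comparison with bounds for coherent distributions}\label{sec:comparison}

The joint laws of two posteriors of the same event are called \emph{coherent distributions} (see, for instance, Burdzy and Pitman \cite{BuPi19}). Arieli, Babichenko, Sandomirskiy and Tamuz \cite{ABST21} and Cichomski \cite{Ci20} bound quadratic functionals of such laws by Hilbert space arguments. In our normalization, their results contain the value $F_1(0,\epsilon)=1$ for large $\epsilon$, where the hypothesis on conditional variances is void.

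Kravchenko \cite{Kr24} treats a family of quadratic functionals and determines when the Hilbert space bound is attained. For a fair sign $X$, he is led to the equation $Z_1+Z_2=aX$, to the condition that $2/a$ be an integer, and to extremal ``ladder distributions.'' Our binomial models with integer $N$ realize these distributions. He also proves bounds by linear programming duality, which is the idea behind adding terms of mean zero to reach a pointwise inequality.

The functionals in these results involve neither the constraint on conditional variances nor an event $B$ that is only nearly known. What we add is the treatment of both, the exact solution for $d\ge2$, and the estimate \eqref{eq:gap} of the cost of non-integrality.

\section{Common information and dialogues}

For square-integrable $X$ whose posteriors are $\epsilon$-common information, \cite[Theorem 4.8]{PST} bounds the disagreement by $2\sqrt{\epsilon\Var(X)}$. As $X$ need not be bounded by its standard deviation here, the arithmetic condition disappears.

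\begin{theorem}\label{theo:global}
Let $X\in L_2(\Omega)$ be real with $\Var(X)>0$. If $\E[X|\G_1]$ and $\E[X|\G_2]$ are $\epsilon$-common information, then
\[
\E\big[(\E[X|\G_1]-\E[X|\G_2])^2\big]\le\Var(X)\,h\Big(\frac\epsilon{\Var(X)}\Big).
\]
The bound is attained for all values of $\epsilon$ and $\Var(X)$.
\end{theorem}

\begin{proof}
We may assume $\E[X]=0$ and $\E[X^2]=1$. By \eqref{eq:global} with $B=\Omega$, the left-hand side is at most $C+2\lambda\epsilon$ for every $a$, and hence at most $h(\epsilon)$.

In Example \ref{ex:circle}, the random variables $X$, $Z_1-Z_2$ and $Z_j-\E[Z_j|\G_i]$ have rotation-invariant laws. The map $z\mapsto\sqrt2\operatorname{Re}z$ therefore preserves their second moments, and it commutes with conditional expectations. So $\sqrt2\operatorname{Re}X$ attains the bound.
\end{proof}

This also gives the optimal form of the dynamic result \cite[Theorem 5.2]{PST}.

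\begin{corollary}\label{cor:dialogue}
Let $X$ be as in Theorem \ref{theo:global}, and let $(\G_n^1)_n$, $(\G_n^2)_n$ be filtrations with
\[
\lim_{n\to\infty}\lim_{m\to\infty}\E\big[\Var(\E[X|\G_n^i]\,|\,\G_m^j)\big]\le\epsilon\qquad\text{for }i\in\{1,2\}.
\]
Then, with $\G^i_\infty:=\sigma(\bigcup_n\G^i_n)$,
\[
\E\big[(\E[X|\G^1_\infty]-\E[X|\G^2_\infty])^2\big]\le\Var(X)\,h\Big(\frac\epsilon{\Var(X)}\Big),
\]
and this bound is optimal.
\end{corollary}

\begin{proof}
As in \cite{PST}, martingale convergence in $L_2$ identifies the double limit as $\E[\Var(\E[X|\G^i_\infty]\,|\,\G^j_\infty)]$. Theorem \ref{theo:global} then gives the inequality, and constant filtrations show that it is optimal.
\end{proof}

\end{document}
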